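\documentclass[12pt]{article}
\title{Tame topology in dp-finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\dpr}{\operatorname{dp-rk}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Cc}{\mathbb{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\begin{document}
\maketitle

\begin{abstract}
  We prove that the definable sets in an unstable dp-finite field $K$
  are topologically tame, whatever extra structure $K$ carries.  In
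  Johnson's canonical topology, a definable subset of $K^m$ has
  non-empty interior if and only if it has full dp-rank.  This answers
  a question of Johnson.  Moreover, every definable set is a boolean
  combination of definable open sets, every definable function is
  continuous on a dense open subset of its domain, and dp-rank is
  definable in families.  Finally, $K$ is locally a finite product of
  visceral sets, and every definable group has a canonical group
  topology.
\end{abstract}

\section{Introduction}
In this paper, a field may carry arbitrary extra structure.  Johnson
\cite{prdf6} classified the fields of finite dp-rank, the
\emph{dp-finite} fields, by means of a ``canonical topology'' which
exists whenever the field is unstable.  The classification concerns
the underlying pure field, and does not describe the sets definable
using the extra structure.  Johnson asked whether every definable set
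of full dp-rank has interior, and more generally how much tame topology
holds (\cite{prdf6}, \S 5, Question~9).  We prove the following:

\begin{theorem}[Tame topology]\label{thm-main}
  Let $K$ be an unstable dp-finite field with its canonical topology,
  and let $X \subseteq K^m$ be definable.
  \begin{enumerate}
  \item\label{m1} $X$ has non-empty interior if and only if $\dpr(X) =
    \dpr(K^m)$.
  \item\label{m2} The boundary of $X$ has smaller dp-rank than $K^m$.
  \item\label{m3} $X$ is a finite boolean combination of definable open
    sets.
  \item\label{m4} Every definable function $X \to K^s$ is continuous on
    a dense, relatively open subset of $X$.
  \end{enumerate}
\end{theorem}

By part (\ref{m3}), the whole structure is generated by its definable
open sets.  The topology also controls dp-rank:

\begin{theorem}[Definability of rank]\label{thm-rank}
  Let $K$ be an unstable dp-finite field.
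  \begin{enumerate}
  \item If $\{X_y\}$ is a definable family of subsets of $K^m$, then
    $\{y : \dpr(X_y) = d\}$ is definable for every $d$.
  \item Let $r$ be the least dp-rank of an infinite definable subset of
    $K$.  Then $r$ divides the dp-rank of every non-empty definable
    subset of $K^m$.
  \end{enumerate}
\end{theorem}

Adapting the terminology of \cite{DG22}, call an infinite definable set
$Q \subseteq K$ \emph{visceral} if $Q$ has no isolated points, and
every definable subset of $Q$ has finite boundary in $Q$.  These are
the analogues of intervals in an o-minimal structure.  They provide
local coordinates on $K$:

\begin{theorem}[Local structure]\label{thm-chart}
  Let $K$ and $r$ be as above, and let $k = \dpr(K)/r$.  There are
  visceral sets $Q_1, \ldots, Q_k \subseteq K$ of dp-rank $r$ such that
  the map
  \[ Q_1 \times \cdots \times Q_k \to K, \qquad
     (x_1,\ldots,x_k) \mapsto x_1 + \cdots + x_k \]
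  is a homeomorphism onto an open subset of $K$.
\end{theorem}

\begin{theorem}[Definable groups]\label{thm-group}
  Let $K$ be an unstable dp-finite field, and let $G \subseteq K^m$ be
  a definable group.  As $X$ ranges over definable subsets of $G$ with
  $\dpr(X) = \dpr(G)$, the sets $XX^{-1}$ form a neighborhood basis of
  $1$ for a Hausdorff group topology.  A definable set $X \subseteq G$
  has non-empty interior in this topology if and only if $\dpr(X) =
  \dpr(G)$.
\end{theorem}

\begin{remark}
  ~
  \begin{enumerate}
  \item Both $k$ and $r$ can exceed 1.  In $(\Cc,+,\cdot,\Rr)$ we have
    $r = 1$ and $k = 2$, with $Q_1 = \Rr$ and $Q_2 = i\Rr$.  A pure
    dp-finite henselian non-trivially valued field of characteristic 0
    has $k = 1$, whatever its rank.
  \item The canonical topology cannot be replaced with the unique
    definable V-topology of \cite{prdf6}.  If every set of full rank
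    has interior in the V-topology, then the two topologies agree.
    They differ in the rank 2 example of \cite{prdf4}.
  \item In dp-rank 1, tame topology is due to Simon \cite{simon-dpm},
    Jahnke, Simon, and Walsberg \cite{JSW}, Simon and Walsberg
    \cite{SW}, and Johnson \cite{dpm}.  The abstract theory of visceral
    structures was developed in \cite{DG22,visceral}, and their
    definable groups are studied in \cite{tmin}.  In rank 1, a subset
    of $K$ without full rank is finite.  In higher rank it can be
    infinite, and the problem is to show that it cannot be dense.
  \item We do not prove that dp-rank is additive, or the frontier
    inequality; see \S\ref{sec:questions}.  Nor do we say anything
    about infinite rank.  There, even the conjectural classification of
    pure NIP fields is contradicted by the stable field of
    \cite{newstable}, which relies on an announced proof of the
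    geometric Lang conjecture.
  \end{enumerate}
\end{remark}

\subsection{Reduction to coordinates}
Call a definable set $X \subseteq K^m$ \emph{heavy} if $\dpr(X) =
\dpr(K^m)$, and \emph{light} otherwise.  For $m = 1$ this agrees with
the terminology of \cite{prdf}, by \cite{prdf2}.  For definable $X, Y
\subseteq K$, let
\[ X \ominus Y = \{c \in K : X \cap (Y + c) \text{ is heavy}\}. \]
We use two facts from Johnson's work.  The first describes the
canonical topology.

\begin{fact}[\cite{prdf,prdf2,prdf5}]\label{fact-top}
  Let $K$ be an unstable dp-finite field.
  \begin{enumerate}
  \item\label{ft1} Heaviness is a definable condition in definable
    families of subsets of $K$.
  \item\label{ft2} The sets $X \ominus X$, for heavy $X \subseteq K$,
    form a neighborhood basis of $0$ for a Hausdorff non-discrete field
    topology, the \emph{canonical topology}.
  \item\label{ft3} This topology is locally bounded.  Thus there is a
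    bounded definable set $B$ such that $\{cB : c \in K^\times\}$ is a
    neighborhood basis of $0$.
  \end{enumerate}
\end{fact}

Part (\ref{ft3}) holds because the canonical topology is a W-topology
(\cite{prdf5}, Theorem~6.3).

An infinite definable set is \emph{quasi-minimal} if all its infinite
definable subsets have the same dp-rank.

\begin{fact}[\cite{prdf,prdf2}]\label{fact-coord}
  Let $K$ be a sufficiently saturated unstable field of dp-rank $n <
  \omega$.  There are quasi-minimal sets $Q_1, \ldots, Q_k \subseteq K$
  and a definable set $P \subseteq Q_1 \times \cdots \times Q_k$ such
  that
  \begin{itemize}
  \item $Q_1 \times \cdots \times Q_k$ has dp-rank $n$, and the
    complement of $P$ in it has dp-rank less than $n$.
  \item The map $\pi(x_1,\ldots,x_k) = x_1 + \cdots + x_k$ has finite
    fibers on $P$.
  \end{itemize}
\end{fact}

In Johnson's language, this is a critical coordinate configuration
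(\cite{prdf}, \S 4).  Its rank is $n$ because heavy sets have full rank
\cite{prdf2}.  By the results on broad sets in (\cite{prdf}, \S 3), the
$Q_i$ can be shrunk until the complement of $P$ is narrow, and narrow
sets do not have full rank.

Fact~\ref{fact-coord} has no topological content.  Our main task is to
show that the $Q_i$ can be taken to be visceral
(Proposition~\ref{visceral}).  The strategy is described in
\S\ref{sec:where}.

\subsection{Conventions}\label{sec:conventions}
From now on, $K$ is an unstable field of dp-rank $n < \omega$.
``Definable'' allows parameters, and ``rank'' means dp-rank.  We use the
following properties of rank freely; see \cite{KOU} and
(\cite{simon-book}, Chapter~4).
\begin{itemize}
\item A definable set has positive rank if and only if it is infinite.
\item $\dpr(X \cup Y) = \max(\dpr(X),\dpr(Y))$ and $\dpr(X \times Y) =
  \dpr(X) + \dpr(Y)$.
\item (Subadditivity) If $X \to Y$ is a definable surjection whose
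  fibers have rank at most $d$, then $\dpr(Y) \le \dpr(X) \le \dpr(Y) +
  d$.
\item If $X$ is non-empty and $A$-definable in a monster model, then
  $\dpr(X)$ is the maximum of $\dpr(a/A)$ for $a \in X$.  If $a \in
  \acl(Ab)$, then $\dpr(a/A) \le \dpr(b/A)$.
\end{itemize}

Fix $B$ as in Fact~\ref{fact-top}(\ref{ft3}).  Replacing $B$ with the
interior of $B \cap -B$, we assume that $B$ is open and symmetric.  By
Fact~\ref{fact-top}(\ref{ft1}), the same formula for $B$ works in any
elementary extension.  Until \S\ref{sec:descent}, we assume that $K$ is
a monster model.  Parameter sets $A$ are small, and contain the
parameters defining $B$.

We write $B^m$ for the cartesian power.  A \emph{ball} in $K^m$ is a set
$a + cB^m$ with $c \in K^\times$.  Subsets of $K^m$ have the subspace
topology, and $\overline{X}$ is the closure of $X$.  Closures and
interiors of definable sets are definable.

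\section{Rank and the topology}\label{sec:machine}

\begin{lemma}\label{exhaust}
  Let $X \subseteq K^m$ be a non-empty definable set.
  \begin{enumerate}
  \item\label{e1} Every countable subset of $K^m$ is contained in
    $cB^m$ for some $c \in K^\times$.
  \item\label{e2} There is $c \in K^\times$ with $\dpr(X \cap cB^m) =
    \dpr(X)$.  In particular, balls are heavy.
  \item\label{e3} Suppose $X$ is the union of definable sets $X_c$ for
    $c \in K^\times$, and $X_c \subseteq X_d$ whenever $dB \subseteq
    cB$.  Then $\dpr(X_c) = \dpr(X)$ for some $c$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Finite sets are bounded, so (\ref{e1}) holds by saturation.
  Similarly, for any $c_1, c_2, \ldots \in K^\times$ there is $d \in
  K^\times$ with $dB \subseteq \bigcap_i c_iB$.

  Take an ict-pattern of depth $\dpr(X)$ in $X$, with rows of length
  $\omega$.  It has countably many paths.  Realizing each of them gives
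  a countable set $S \subseteq X$ such that every definable set
  containing $S$ has rank at least $\dpr(X)$.  By the first paragraph,
  $S$ is contained in some $cB^m$, and in the setting of (\ref{e3}) it
  is contained in some $X_d$.  For the last statement in (\ref{e2}),
  take $X = K^m$ and note that all balls have the same rank.
\end{proof}

\begin{lemma}\label{steinhaus}
  ~
  \begin{enumerate}
  \item\label{s1} If $X \subseteq K^m$ is non-empty and definable, and
    $Y \subseteq K^m$ is heavy, then $\dpr(X \cap (Y + c)) = \dpr(X)$
    for some $c \in K^m$.
  \item\label{s2} If $X, Y \subseteq K$ are heavy, then $X \ominus Y$
    is a non-empty open set contained in $X - Y$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The set $X \times Y$ has rank $\dpr(X) + mn$.  By subadditivity, some
  fiber of the subtraction map $X \times Y \to K^m$ has rank at least
  $\dpr(X)$.  The fiber over $c$ is in definable bijection with $X \cap
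  (Y + c)$, so (\ref{s1}) holds.

  In (\ref{s2}), only openness remains.  Suppose $Z = X \cap (Y + c)$
  is heavy.  For any $e$,
  \[ X \cap (Y + c + e) \supseteq Z \cap (Z + e). \]
  So $X \ominus Y$ contains the neighborhood $c + (Z \ominus Z)$ of $c$.
\end{proof}

The next lemma is modeled on a result of Dolich and Goodrick for ordered
fields \cite{DG17}.

\begin{lemma}\label{discrete}
  A definable subset of $K^m$ has only finitely many isolated points.
\end{lemma}
\begin{proof}
  Otherwise there is an infinite discrete definable set $D \subseteq
  K^m$.  It is the union of the sets
  \[ D_c = \{x \in D : D \cap (x + cB^m) = \{x\}\}. \]
  Using Lemma~\ref{exhaust} to shrink $D$, we may assume that $D$ is
  bounded, and that $(D - D) \cap cB^m = \{0\}$ for some $c$.  Let $N =
  mn$.  As $D - D$ is bounded, any sufficiently small $t \ne 0$
  satisfies
  \[ t(D - D) + t^2(D - D) + \cdots + t^N(D - D) \subseteq cB^m. \]
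  We claim that the map $(x_0,\ldots,x_N) \mapsto \sum_i t^ix_i$ is
  injective on $D^{N+1}$.  Suppose distinct tuples $\vec{x}, \vec{y}$
  have the same image, and let $j$ be least with $x_j \ne y_j$.  Then
  \[ y_j - x_j = \sum_{i > j} t^{i-j}(x_i - y_i) \in cB^m, \]
  which is impossible.  So $D^{N+1}$, which has rank at least $N+1$,
  embeds definably in $K^m$, which has rank $N$.  This is a
  contradiction.
\end{proof}

\subsection{Where we are going}\label{sec:where}
Let $X \subseteq K$ be heavy.  By Lemma~\ref{steinhaus}, a difference of
two heavy sets has interior.  So it is enough to prove:
\begin{enumerate}
\item $X$ contains $Z - Z'$ for some heavy sets $Z, Z'$.
\end{enumerate}
After writing both $Z$ and $Z'$ in the coordinates of
Fact~\ref{fact-coord}, this reduces to:
\begin{enumerate}
  \setcounter{enumi}{1}
\item A definable set of full rank in a product of $Q_i$'s contains a
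  product of infinite definable sets.
\end{enumerate}
The results of \cite{prdf} give this only up to an error of lower rank,
and the error might be dense.  The error can be removed when the $Q_i$
are visceral.  We can make them visceral once we know:
\begin{enumerate}
  \setcounter{enumi}{2}
\item Only boundedly many disjoint definable subsets of $Q_i$ can
  accumulate along a common infinite subset of $Q_i$.
\end{enumerate}
Adding in the other coordinates turns such subsets into heavy subsets of
$K$.  This leaves a statement in which light sets can be ignored:
\begin{enumerate}
  \setcounter{enumi}{3}
\item Every heavy subset of $K$ contains a ball, up to a light set.
\end{enumerate}
We prove this last statement directly from NIP.

\section{The Baire property}\label{sec:baire}
As in Johnson's study of infinitesimals \cite{prdf}, we will obtain the
independence property from the translates of a single set.  Here the
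translates are found in the manner of the Baire category theorem, by
intersecting dense open sets.

\begin{proposition}\label{baire}
  If $X \subseteq K$ is heavy, then $W \setminus X$ is light for some
  ball $W$.
\end{proposition}
\begin{proof}
  Suppose not.  Then $Y = K \setminus X$ has heavy intersection with
  every ball.
  \begin{claim}
    If $Z \subseteq K$ is heavy, then $Y \ominus Z$ is dense and open
    in $K$.
  \end{claim}
  \begin{proof}[Proof of claim]
    It is open by Lemma~\ref{steinhaus}(\ref{s2}).  Let $c_0 \in K$,
    and let $U$ be a neighborhood of $0$.  Take a ball $W$ with $W - W
    \subseteq U$.  By Lemma~\ref{steinhaus}(\ref{s1}), we can translate
    $W$ so that $Z' = Z \cap W$ is heavy.  The set $Y' = Y \cap (W +
    c_0)$ is heavy by assumption, so there is some $c \in Y' \ominus
    Z'$.  Then $c \in Y \ominus Z$, and $c \in Y' - Z' \subseteq c_0 +
    U$.
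  \end{proof}
  We now choose $c_1, c_2, \ldots \in K$ so that for every $j$ and
  every $\sigma \in \{0,1\}^j$, the set
  \[ Z_\sigma = \{x \in X : \text{for all } i \le j, ~
     (x + c_i \in X \iff \sigma_i = 1)\} \]
  is heavy.  For $j = 0$ this says that $X$ is heavy.  Suppose $c_1,
  \ldots, c_j$ have been chosen.  As $\sigma$ ranges over $\{0,1\}^j$,
  \begin{itemize}
  \item $\bigcap_\sigma (Z_\sigma \ominus Z_\sigma)$ is a neighborhood
    of $0$, by Fact~\ref{fact-top}(\ref{ft2}).
  \item $\bigcap_\sigma (Y \ominus Z_\sigma)$ is dense, by the Claim.
  \end{itemize}
  Take $c_{j+1}$ in both sets.  For each $\sigma$, the sets
  \[ \{x \in Z_\sigma : x + c_{j+1} \in Z_\sigma\}
     \quad \text{and} \quad
     \{x \in Z_\sigma : x + c_{j+1} \in Y\} \]
  are heavy.  The first lies in $Z_{\sigma 1}$, because $Z_\sigma
  \subseteq X$, and the second equals $Z_{\sigma 0}$.  This completes
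  the construction.

  Every $Z_\sigma$ is non-empty, so the formula $x + y \in X$ has the
  independence property.  But dp-finite structures are NIP.
\end{proof}

\begin{definition}
  The \emph{heavy closure} $Z^\sharp$ of a definable set $Z \subseteq
  K$ is the set of $a \in K$ such that $Z \cap W$ is heavy for every
  ball $W \ni a$.
\end{definition}

The set $Z^\sharp$ is definable, by Fact~\ref{fact-top}(\ref{ft1}).

\begin{corollary}\label{sharp}
  If $Z \subseteq K$ is definable, then $Z^\sharp \setminus Z$ is light.
\end{corollary}
\begin{proof}
  Suppose $X = Z^\sharp \setminus Z$ is heavy.  Take a ball $W$ with $W
  \setminus X$ light.  As $W$ is heavy, it contains a point of $X
  \subseteq Z^\sharp$.  Therefore $Z \cap W$ is heavy.  But $Z \cap W
  \subseteq W \setminus X$.
\end{proof}

\section{Visceral coordinates}

\subsection{Finding visceral sets}
Call $(Q_1,\ldots,Q_k,P)$ a \emph{coordinate system} if it is as in
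Fact~\ref{fact-coord}.

\begin{remark}\label{shrink}
  Let $(Q_1,\ldots,Q_k,P)$ be a coordinate system, and let $Q_i'
  \subseteq Q_i$ be infinite and definable for each $i$.  Let $P' = P
  \cap \prod_i Q_i'$.  By quasi-minimality, $\prod_i Q_i'$ has rank
  $n$.  Thus $(Q_1',\ldots,Q_k',P')$ is again a coordinate system.  In
  particular $P'$ has rank $n$, and $\pi(P')$ is heavy.
\end{remark}

\begin{lemma}\label{few}
  Let $(Q_1,\ldots,Q_k,P)$ be a coordinate system.  There is $N$ such
  that for any pairwise disjoint definable sets $X_0, \ldots, X_N
  \subseteq Q_1$, the set
  \[ Q_1 \cap \overline{X_0} \cap \cdots \cap \overline{X_N} \]
  is finite.
\end{lemma}
\begin{proof}
  By saturation, there is a bound $N$ on the size of the fibers of
  $\pi$ on $P$.  Given $X_0, \ldots, X_N$, let
  \[ Z_j = \pi\bigl(P \cap (X_j \times Q_2 \times \cdots \times Q_k)\bigr). \]
  The $X_j$ are disjoint, so $Z_0 \cap \cdots \cap Z_N = \emptyset$.

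  Suppose $Q_1 \cap \bigcap_j \overline{X_j}$ is infinite.  Let $Q_1'$
  be obtained from this set by removing the isolated points of each
  $X_j$.  For $i > 1$, let $Q_i'$ be the set of non-isolated points of
  $Q_i$.  All the $Q_i'$ are infinite, by Lemma~\ref{discrete}.

  Let $q \in \prod_i Q_i'$, and let $W$ be a ball containing $\pi(q)$.
  Choose balls $W_i \ni q_i$ with $W_1 + \cdots + W_k \subseteq W$.  For
  each $j$, the sets
  \[ X_j \cap W_1, \quad Q_2 \cap W_2, \quad \ldots, \quad Q_k \cap W_k \]
  are infinite.  By Remark~\ref{shrink}, $Z_j \cap W$ is heavy.  This
  shows that $\pi(q) \in Z_j^\sharp$ for all $j$.  Since $\bigcap_j Z_j$
  is empty,
  \[ \pi(Q_1' \times \cdots \times Q_k') \subseteq
     \bigcap_{j} Z_j^\sharp \subseteq
     \bigcup_{j} \left(Z_j^\sharp \setminus Z_j\right). \]
  The left side is heavy by Remark~\ref{shrink}, and the right side is
  light by Corollary~\ref{sharp}.  This is a contradiction.
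\end{proof}

\begin{proposition}\label{visceral}
  There is a coordinate system in which every $Q_i$ is visceral.
\end{proposition}
\begin{proof}
  By Remark~\ref{shrink} and symmetry, it suffices to find a visceral
  subset of $Q_1$ in an arbitrary coordinate system.  Take $l$ maximal
  such that there are pairwise disjoint definable sets $X_1, \ldots,
  X_l \subseteq Q_1$ for which
  \[ T = Q_1 \cap \overline{X_1} \cap \cdots \cap \overline{X_l} \]
  is infinite.  The value $l = 1$ is possible, and the maximum exists
  by Lemma~\ref{few}.

  The set $T \setminus \bigcup_j X_j$ is finite, or else it could serve
  as $X_{l+1}$.  So we may assume that $V = T \cap X_1$ is infinite.
  Let $X \subseteq V$ be definable.  The $l+1$ sets
  \[ X, \quad V \setminus X, \quad X_2, \quad \ldots, \quad X_l \]
  are pairwise disjoint, and the boundary of $X$ in $V$ lies in the
  closure of each of them.  By maximality of $l$, this boundary is
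  finite.  Removing the finitely many isolated points of $V$ creates no
  new isolated points, and so leaves a visceral set.
\end{proof}

\subsection{Boxes}
\begin{definition}
  A \emph{box} is a product $V = V_1 \times \cdots \times V_l$ of
  visceral quasi-minimal subsets of $K$.  We allow $l = 0$.  A
  \emph{sub-box} of $V$ is a product $V_1' \times \cdots \times V_l'$,
  where $V_i'$ is a non-empty, relatively open, definable subset of
  $V_i$.
\end{definition}

A sub-box of $V$ is a box of the same rank as $V$, and the sub-boxes
form a basis for the topology on $V$.  For subsets of a box $V$, the
terms ``interior,'' ``boundary,'' and ``full rank'' are understood
relative to $V$.  Say that $(a_1,\ldots,a_l)$ is \emph{independent over
$A$} if no $a_i$ is algebraic over $A$ together with the other $a_j$.

The results of this subsection are versions of known facts about
visceral structures \cite{DG22,visceral}.  We include the proofs, which
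are short in the presence of dp-rank.  They do not use the exchange
property.

\begin{proposition}\label{box-int}
  Let $V$ be a box and let $X \subseteq V$, both definable over $A$.
  The following are equivalent:
  \begin{enumerate}
  \item\label{b1} $X$ has full rank.
  \item\label{b2} $X$ contains a tuple which is independent over $A$.
  \item\label{b3} $X$ contains a sub-box.
  \end{enumerate}
\end{proposition}
\begin{proof}
  The implication (\ref{b3})$\implies$(\ref{b1}) is clear.  If $a \in V$
  and $a_i$ is algebraic over $A$ and the other coordinates, then
  $\dpr(a/A) \le \dpr(V) - \dpr(V_i) < \dpr(V)$.  This proves
  (\ref{b1})$\implies$(\ref{b2}).

  We prove (\ref{b2})$\implies$(\ref{b3}) by induction on the number
  $l$ of factors, the case $l = 0$ being trivial.  Write $V = V' \times
  V_l$, and let $X_x \subseteq V_l$ be the fiber of $X$ over $x \in
  V'$.  Let $(a,b) \in X$ be independent over $A$.  The boundary of
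  $X_a$ in $V_l$ is finite and $Aa$-definable, so it does not contain
  $b$.  Therefore $a$ lies in the $Ab$-definable set
  \[ Y = \{x \in V' : b \text{ is an interior point of } X_x\}. \]
  As $a$ is independent over $Ab$, the set $Y$ has full rank by
  induction.  It is the union of the sets
  \[ Y_c = \{x \in V' : V_l \cap (b + cB) \subseteq X_x\}. \]
  By Lemma~\ref{exhaust}(\ref{e3}), some $Y_c$ has full rank.  By
  induction again, $Y_c$ contains a sub-box $V''$ of $V'$.  Then $X$
  contains $V'' \times (V_l \cap (b + cB))$.
\end{proof}

\begin{corollary}\label{box-generic}
  In the setting of Proposition~\ref{box-int}, every $a \in X$ which is
  independent over $A$ is an interior point of $X$.
\end{corollary}
\begin{proof}
  Otherwise $a$ lies in the boundary of $X$, which therefore contains a
  sub-box $V'$.  One of $V' \cap X$ and $V' \setminus X$ has full rank,
  and so contains a sub-box.  This is impossible, as both sets are
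  dense in $V'$.
\end{proof}

\begin{proposition}\label{box-cts}
  Let $V$ be a box and $f : V \to K^s$ be definable.  Then the set of
  points at which $f$ is discontinuous does not have full rank.
\end{proposition}
\begin{proof}
  Let $D_c$ be the definable set of $a \in V$ such that $f(O) - f(O)
  \not\subseteq cB^s$ for every neighborhood $O$ of $a$.  The union of
  the $D_c$ is the set of discontinuities.  If it has full rank, then
  some $D_c$ contains a sub-box, by Lemma~\ref{exhaust}(\ref{e3}) and
  Proposition~\ref{box-int}.  Replacing $V$ with this sub-box, we get a
  contradiction from the following statement:
  \begin{equation}
    \text{For every $c \in K^\times$ there is a sub-box $V'$ with }
    f(V') - f(V') \subseteq cB^s. \label{osc}
  \end{equation}

  First suppose $V$ has one factor.  By Lemma~\ref{discrete}, the graph
  of $f$ has a non-isolated point $(a,f(a))$.  Take a ball $W \ni f(a)$
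  with $W - W \subseteq cB^s$.  Then $f^{-1}(W)$ is infinite, so it has
  interior.  This proves (\ref{osc}), and hence the proposition, for
  one factor.  By quasi-minimality, $f$ then has finitely many
  discontinuities.

  Now suppose $V$ has $l > 1$ factors.  Take a ball $W \ni 0$ in $K^s$
  whose $l$-fold sum lies in $cB^s$.  For $e \in K^\times$, let $E_e$ be
  the set of $x \in V$ such that $f(y) - f(x) \in W$ whenever $y \in V$
  is obtained by adding an element of $eB$ to one coordinate of $x$.
  The union of the $E_e$ contains every point at which $f$ is
  continuous in each variable separately.  By the one-factor case, the
  set where $f$ is discontinuous in the $i$th variable has finite
  fibers over the other variables, so it does not have full rank.  Thus
  $\bigcup_e E_e$ has full rank, and some $E_e$ contains a sub-box
  $V'$.  Shrink $V'$ so that $V' - V' \subseteq eB^l$.  Any two points
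  of $V'$ are joined by $l$ steps inside $V'$, each changing one
  coordinate.  This gives (\ref{osc}).
\end{proof}

\section{Interiors and charts}
Take a coordinate system as in Proposition~\ref{visceral}.  By
Proposition~\ref{box-int}, the set $P$ contains a sub-box.  After
shrinking, we have a box
\[ Q = Q_1 \times \cdots \times Q_k \]
of rank $n$, on all of which $\pi : Q \to K$ has finite fibers.  The map
$\pi$ is continuous, and sends each sub-box to a heavy set.  We also
write $\pi$ for the induced map $Q^m \to K^m$.

\subsection{Heavy sets have interior}
\begin{theorem}\label{interior}
  A definable set $X \subseteq K^m$ is heavy if and only if it has
  non-empty interior.  The boundary of any definable set is light.
\end{theorem}
\begin{proof}
  Balls are heavy, which gives one direction.  Conversely, suppose $X$
  is heavy.

  Let $Z = \pi(Q)$.  By Proposition~\ref{baire}, there is a ball $W_0
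  \subseteq K$ with $W_0 \setminus Z$ light.  Then $W_0^m \setminus Z^m$
  is a light subset of $K^m$.  Choose a ball $W_1$ and $c \in K^\times$
  with $W_1 + cB \subseteq W_0$.  By Lemma~\ref{exhaust}(\ref{e2}), we
  may shrink and rescale $X$ so that $X \subseteq cB^m$.  Let
  \[ T = \{(x,w) \in X \times W_1^m : w \in Z^m \text{ and } w + x \in Z^m\}. \]
  For each $x \in X$, the set of $w \in W_1^m$ with $(x,w) \notin T$ is
  covered by two translates of $W_0^m \setminus Z^m$, so it is light.
  By subadditivity, the complement of $T$ in $X \times W_1^m$ has rank
  less than $2mn$.  Therefore $T$ has rank $2mn$.

  Now consider
  \[ S = \{(q,q') \in Q^m \times Q^m : \pi(q) - \pi(q') \in X\}. \]
  The image of $S$ under $(q,q') \mapsto (\pi(q) - \pi(q'),\pi(q'))$
  contains $T$.  So $S$ has full rank in the box $Q^{2m}$.  By
  Proposition~\ref{box-int}, there are sub-boxes $V^{(1)}, \ldots,
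  V^{(2m)}$ of $Q$ whose product lies in $S$.  Then
  \[ X \supseteq \prod_{i=1}^m \left(\pi(V^{(i)}) - \pi(V^{(m+i)})\right). \]
  Each factor is a difference of two heavy sets, and has interior by
  Lemma~\ref{steinhaus}(\ref{s2}).  Thus $X$ has interior.

  Finally, suppose the boundary of a definable set $Y$ is heavy.  Then
  it contains a ball $W$.  One of $W \cap Y$ and $W \setminus Y$ is
  heavy, and so has interior.  This is impossible, as both sets are
  dense in $W$.
\end{proof}

This proves parts (\ref{m1}) and (\ref{m2}) of Theorem~\ref{thm-main}.

\subsection{Charts}
\begin{proposition}\label{chart}
  The map $\pi$ restricts to a homeomorphism from some sub-box of $Q$
  onto an open subset of $K$.
\end{proposition}
\begin{proof}
  Let $E_c$ be the set of $q \in Q$ such that $q + cB^k$ contains no
  other point of the fiber of $\pi$ through $q$.  The fibers are
  finite, so these sets cover $Q$.  By Lemma~\ref{exhaust}(\ref{e3})
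  and Proposition~\ref{box-int}, some $E_c$ contains a sub-box $V$.
  Shrink $V$ so that $V - V \subseteq cB^k$.  Then $\pi$ is injective on
  $V$.  By Theorem~\ref{interior}, $\pi(V)$ contains a ball $W$.  Let $g
  : W \to V$ be the inverse of $\pi$.

  Let $O \subseteq W$ be non-empty and open, and let $e \in K^\times$.
  The open set $V \cap \pi^{-1}(O)$ contains a sub-box $V'$ with $V' -
  V' \subseteq eB^k$.  The heavy set $\pi(V')$ contains a ball $O'
  \subseteq O$, and $g(O') - g(O') \subseteq eB^k$.  Thus, if we define
  sets $D_e \subseteq W$ for $g$ as in the proof of
  Proposition~\ref{box-cts}, then each $D_e$ has empty interior.  So
  each $D_e$ is light.  By Lemma~\ref{exhaust}(\ref{e3}), the set of
  discontinuities of $g$ is light.  Its complement in $W$ is heavy, and
  contains a ball $W'$.

  Now $\pi$ is a homeomorphism from the open set $V \cap \pi^{-1}(W')$
  onto $W'$.  Any sub-box of $Q$ contained in this open set is as
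  required.
\end{proof}

Shrinking $Q$ and translating $Q_1$, we assume from now on that
\[ \pi : Q \to U \]
is a homeomorphism onto an open neighborhood $U$ of $0$.  Recall that
$r$ is the least rank of an infinite definable subset of $K$.  The next
lemma completes the proof of Theorem~\ref{thm-chart}.

\begin{lemma}\label{same-rank}
  Every quasi-minimal set $V \subseteq K$ has rank $r$.  In particular,
  $n = kr$.
\end{lemma}
\begin{proof}
  Let $X \subseteq K$ have rank $r$.  Take $l$ maximal such that the
  map $\vec{x} \mapsto \sum_i \lambda_ix_i$ is injective on $X^l$ for
  some $\lambda_1, \ldots, \lambda_l \in K$.  We have $1 \le l \le n$.
  By maximality, every $\lambda \in K$ satisfies an equation
  \[ \lambda(y - y') = \sum_{i=1}^l \lambda_i(x_i - x_i') \]
  with $x_i, x_i', y, y' \in X$ and $y \ne y'$.  So $K \subseteq \dcl(A
  \cup X)$, where $A$ contains the $\lambda_i$ and the parameters
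  defining $X$ and $V$.

  Take $b \in V \setminus \acl(A)$.  Take $a_1, \ldots, a_j \in X$ with
  $b \in \acl(Aa_1 \ldots a_j)$ and $j$ minimal.  Let $A' = Aa_1 \ldots
  a_{j-1}$.  There is an $A'$-definable set $R \subseteq X \times V$
  containing $(a_j,b)$, with finite fibers over $X$.  Its projection to
  $V$ has rank at most $r$.  This projection is infinite, because it is
  $A'$-definable and contains $b \notin \acl(A')$.  By
  quasi-minimality, $\dpr(V) \le r$.
\end{proof}

\section{Definable sets, functions, and groups}
For a set $S$ of coordinates of the box $Q^m$, let $Q_S$ be the product
of the corresponding factors, and let $a \mapsto a_S$ be the projection
$Q^m \to Q_S$.  The box $Q_S$ has rank $r|S|$.  Parameter sets now
contain the parameters defining $Q$.

\begin{remark}\label{basis}
  Given $a \in Q^m$ and $A$, choose $S$ minimal such that $a \in
  \acl(Aa_S)$.  By minimality, $a_S$ is independent over $A$.  We call
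  $S$ a \emph{basis} for $a$ over $A$.
\end{remark}

\subsection{Rank}
\begin{lemma}\label{rank-formula}
  Let $X \subseteq Q^m$ be non-empty and definable.  Let $d$ be the
  largest size of a set $S$ such that the projection of $X$ to $Q_S$
  has non-empty interior.  Then $\dpr(X) = rd$.
\end{lemma}
\begin{proof}
  Some projection of $X$ has rank $rd$, so $\dpr(X) \ge rd$.
  Conversely, let $X$ be $A$-definable, take $a \in X$ with $\dpr(a/A) =
  \dpr(X)$, and let $S$ be a basis for $a$ over $A$.  The projection of
  $X$ to $Q_S$ contains $a_S$, so it has interior by
  Proposition~\ref{box-int}.  Then
  \[ \dpr(X) \le \dpr(a_S/A) \le r|S| \le rd. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-rank}]
  Let $X \subseteq K^m$ be non-empty and definable.  By
  Lemma~\ref{exhaust}(\ref{e2}),
  \[ \dpr(X) = \max_{c \in K^\times} \dpr(cX \cap U^m)
     = \max_{c \in K^\times} \dpr(\pi^{-1}(cX)). \]
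  By Lemma~\ref{rank-formula}, this is a multiple of $r$.  It is at
  least $rd$ if and only if there are $c \in K^\times$ and a set $S$ of
  at least $d$ coordinates such that the projection of $\pi^{-1}(cX)$
  to $Q_S$ has interior.  This is a first-order condition on the
  parameters of $X$.
\end{proof}

\subsection{Constructibility and continuity}
\begin{lemma}\label{cells}
  Let $X \subseteq U^m$ and $f : X \to K^s$ be definable.  Then $X$ is a
  finite union of definable locally closed sets, on each of which $f$
  is continuous.
\end{lemma}
\begin{proof}
  Using the homeomorphism $\pi$, we may assume instead that $X
  \subseteq Q^m$.  Let $M$ be a small model over which everything is
  defined.  By saturation, it suffices to show that each $a \in X$ lies
  in an $M$-definable set $C \subseteq X$ which is locally closed in
  $Q^m$, and on which $f$ is continuous.

  Let $S$ be a basis for $a$ over $M$.  Write points of $Q^m$ as
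  $(x,y)$, with $x \in Q_S$.  There is an $M$-definable set $X'
  \subseteq X$ containing $a$, whose fibers $X'_x$ are finite.  As $M$
  is an infinite field, some linear form $\ell(y)$ with coefficients in
  $M$ is injective on the fiber over $a_S$.  Let $t$ be the size of
  this fiber.  Let $Y$ be the set of $x \in Q_S$ such that $X'_x$ has
  size $t$ and $\ell$ is injective on it.

  For $x \in Y$, let $p_x$ be the monic polynomial of degree $t$ whose
  set of roots is $\ell(X'_x)$.  By Lagrange interpolation, there are
  unique tuples $g_x, h_x$ of polynomials of degree less than $t$ such
  that
  \[ y = g_x(\ell(y)) \quad \text{and} \quad f(x,y) = h_x(\ell(y))
     \qquad \text{for all } y \in X'_x. \]
  The coefficients of $p_x, g_x, h_x$ form an $M$-definable function
  $\kappa$ on $Y$.  Extend $\kappa$ by zero to $Q_S$.  Let $Y'$ be the
  interior of the set of $x \in Y$ at which $\kappa$ is continuous.  As
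  $a_S$ is independent over $M$, the function $\kappa$ is continuous at
  $a_S$, by Propositions~\ref{box-cts} and \ref{box-int}.  Then $a_S \in
  Y'$ by Corollary~\ref{box-generic}.  Let
  \[ C = \{(x,y) \in Q^m : x \in Y', ~ p_x(\ell(y)) = 0, ~ y = g_x(\ell(y))\}. \]
  This is exactly the part of $X'$ lying over $Y'$.  It is closed in
  the open set defined by $x \in Y'$.  On $C$, the function $f$ is given
  by the continuous expression $h_x(\ell(y))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(\ref{m4})]
  It suffices to show that every non-empty relatively open set $O
  \subseteq X$ has a non-empty open subset on which $f$ is continuous.
  After translating $X$ and shrinking $O$, we may assume that $O$ is
  definable and contained in $U^m$.  Cover $O$ by finitely many sets as
  in Lemma~\ref{cells}.  One of them, $C$, is dense in a non-empty open
  subset $O'$ of $O$.  As $C$ is open in its closure, $C \cap O'$ is
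  open in $O'$.  It is non-empty, and $f$ is continuous on it.
\end{proof}

To pass from $U^m$ to $K^m$ in part (\ref{m3}), we iterate the frontier
$\partial X = \overline{X} \setminus X$.  The following lemma is
standard; compare \cite{DM}.

\begin{lemma}\label{frontier}
  In any topological space, if $X$ is a boolean combination of closed
  sets $F_1, \ldots, F_N$, then $\partial^{N+1}X = \emptyset$.
\end{lemma}
\begin{proof}
  For every set $Y$ we have $\partial\partial Y \subseteq \overline{Y}
  \setminus \partial Y = Y$.  So $\partial^jX$ is contained in $X$ for
  even $j$, and disjoint from $X$ for odd $j$.  Let $I(x) = \{i : x \in
  F_i\}$.  We show by induction that $|I(x)| \ge j$ for $x \in
  \partial^jX$.  For $j > 0$, the neighborhood of $x$ obtained by
  removing the $F_i$ with $i \notin I(x)$ contains some $y \in
  \partial^{j-1}X$.  Then $I(y) \subseteq I(x)$.  The inclusion is
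  strict, since exactly one of $x, y$ lies in $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(\ref{m3})]
  Since $X = \overline{X} \setminus \partial X$, it suffices to show
  that $\partial^jX = \emptyset$ for some $j$.  Otherwise, choose $a_j
  \in \partial^jX$ for each $j$.  By Lemma~\ref{exhaust}(\ref{e1}), we
  may rescale $X$ so that every $a_j$ lies in $U^m$.  Frontiers commute
  with restriction to an open subspace.  So all the iterated frontiers
  of $X \cap U^m$, computed in $U^m$, are non-empty.  This contradicts
  Lemmas~\ref{cells} and \ref{frontier}.
\end{proof}

\begin{corollary}
  Every definable subgroup of $GL_d(K)$ is closed in $GL_d(K)$, and
  every definable homomorphism between two such subgroups is
  continuous.  In particular, $(K,+)$ and $K^\times$ have no proper
  dense definable subgroups.
\end{corollary}
\begin{proof}
  By Theorem~\ref{thm-main}(\ref{m3}), a definable subgroup $H$
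  contains a non-empty open subset of its closure.  So $H$ is an open
  subgroup of its closure, and is therefore closed.  By
  Theorem~\ref{thm-main}(\ref{m4}), a definable homomorphism is
  continuous at some point, and hence everywhere.  Both $(K,+)$ and
  $K^\times$ embed in $GL_2(K)$ as topological groups.
\end{proof}

\subsection{Definable groups}
\begin{lemma}\label{embed-box}
  If $X \subseteq K^m$ is non-empty and definable, then there is a
  definable injection $V \to X$, where $V$ is a box with $\dpr(V) =
  \dpr(X)$.
\end{lemma}
\begin{proof}
  As in the proof of Theorem~\ref{thm-rank}, we may assume $X \subseteq
  Q^m$.  Let $X$ be $A$-definable, take $a \in X$ with $\dpr(a/A) =
  \dpr(X)$, and let $S$ be a basis for $a$ over $A$.  The proof of
  Lemma~\ref{rank-formula} shows that $\dpr(X) = r|S|$.

  We shrink $X$ three times without changing its rank.  First, arrange
  that $X$ contains $a$ and has finite fibers over $Q_S$.  Next, use
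  Lemma~\ref{exhaust}(\ref{e3}) to arrange that distinct points of a
  fiber never differ by an element of $cB^{mk}$, for some fixed $c$.
  Finally, use Lemma~\ref{steinhaus}(\ref{s1}) to arrange that $X$ lies
  in a ball $W$ with $W - W \subseteq cB^{mk}$.  Now the projection $X
  \to Q_S$ is injective, and its image has full rank.  By
  Proposition~\ref{box-int}, the image contains a sub-box.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-group}]
  Let $\rho = \dpr(G)$, and call a definable subset of $G$ \emph{full}
  if it has rank $\rho$.  Using Lemma~\ref{embed-box}, identify a full
  subset $V \subseteq G$ with a box.  By subadditivity, as in
  Lemma~\ref{steinhaus}, for any full sets $X, Y$ there are $g, h \in G$
  such that $X \cap gY$ and $X \cap Yh$ are full.

  Let $\mathcal{N} = \{XX^{-1} : X \text{ is full}\}$.  Its members are
  full, symmetric, and contain $1$, and $\mathcal{N}$ is closed under
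  conjugation.  It is a filter basis: if $Z = X \cap Yh$, then $ZZ^{-1}
  \subseteq XX^{-1} \cap YY^{-1}$.  Moreover, if $X$ and $Y$ are full,
  then $XY^{-1}$ contains a translate of a member of $\mathcal{N}$.
  Indeed, if $Z = Y \cap gX$, then $g^{-1}ZZ^{-1} \subseteq XY^{-1}$.

  \begin{claim}
    Every full set $X$ contains $NNx$ for some $N \in \mathcal{N}$ and
    $x \in G$.
  \end{claim}
  \begin{proof}[Proof of claim]
    By subadditivity, the map
    \[ V^4 \times X \to G, \qquad
       (x_1,x_2,x_3,x_4,z) \mapsto z^{-1}x_1x_2^{-1}x_3x_4^{-1} \]
    has a fiber of rank at least $4\rho$, say over $g$.  This fiber
    projects injectively to $V^4$.  By Proposition~\ref{box-int}, there
    are full sets $X_1, \ldots, X_4$ with
    \[ X_1X_2^{-1}X_3X_4^{-1} \subseteq Xg. \]
    So $Xg \supseteq g_1N_1g_2N_2$ for some $g_i \in G$ and $N_i \in
    \mathcal{N}$.  Move $g_1$ and $g_2$ to the right by conjugating the
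    $N_i$, and take $N \in \mathcal{N}$ inside both conjugates.
  \end{proof}

  In the Claim we necessarily have $x \in X$, so $NN \subseteq XX^{-1}$.
  Therefore $\mathcal{N}$ is a neighborhood basis of $1$ for a group
  topology.  Full sets have interior by the Claim.  Conversely,
  definable sets with interior are full, because the members of
  $\mathcal{N}$ are full.

  It remains to find, for each $g \ne 1$, a full set $X$ with $gX \cap X
  = \emptyset$.  If $\{x \in V : gx \notin V\}$ is full, take this set.
  Otherwise, $x \mapsto gx$ maps some sub-box of $V$ into $V$.  It has
  no fixed points, and by Proposition~\ref{box-cts} it is continuous at
  some point, for the topology of the box.  Take $X$ to be a small
  enough sub-box around this point.
\end{proof}

\subsection{Removing saturation}\label{sec:descent}
Let $K_0 \preceq K$ be the field we started with, so that $B$ is defined
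over $K_0$.  Theorem~\ref{thm-main} descends to $K_0$ directly.  Indeed,
rank is unchanged by elementary extension, and the following are
first-order conditions: $X$ has interior; $\partial^jX = \emptyset$; the
points where $f$ is continuous have dense interior in $X$.

If a family $\{X_y\}$ is defined over $K_0$, then $\{y : \dpr(X_y) =
d\}$ is definable and invariant under automorphisms over $K_0$.  It is
therefore $K_0$-definable.  It follows that $r$ is the same in $K_0$ and
$K$, and that Theorems~\ref{thm-rank} and \ref{thm-group} descend.

For Theorem~\ref{thm-chart}, definability of rank gives $K_0$-definable
sets $Q_1, \ldots, Q_k$ of rank $r$, without isolated points, such that
$\pi$ is a homeomorphism from their product onto an open set.  Such sets
are automatically visceral.  To see this, let $X \subseteq Q_1$ be
infinite and definable.  Then $X$ has rank $r$, so $\pi(X \times Q_2
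\times \cdots \times Q_k)$ is heavy and has interior.  Thus $X$ has
interior in $Q_1$.  If the boundary of a definable set $Y \subseteq Q_1$
were infinite, it would contain a non-empty definable open set $O
\subseteq Q_1$.  One of $O \cap Y$ and $O \setminus Y$ would be infinite
and have interior, although both are dense in $O$.

\section{Remaining questions}\label{sec:questions}
Let $K$ be an unstable dp-finite field.  We do not know the answers to
the following.
\begin{enumerate}
\item Does $\acl$ satisfy exchange on the sets $Q_i$?  Is dp-rank
  additive on definable subsets of $K^m$?  Johnson proved exchange for
  C-minimal fields \cite{cmin}, but it can fail in general visceral
  theories \cite{DG22,visceral}.
\item Is $\dpr(\partial X) < \dpr(X)$ for every non-empty definable set
  $X$?  We have shown only that the iterated frontiers are eventually
  empty.
\item If $k > 1$, is $K$ a finite extension of a proper definable
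  subfield, as in $(\Cc,+,\cdot,\Rr)$?
\item Do Theorems~\ref{thm-rank} and \ref{thm-group} have analogues for
  interpretable sets and groups?
\end{enumerate}

\end{document}
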